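# Collusion Thresholds in Peer Prediction with Any Number of Agents and Signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how large a group must be to profit from misreporting in the peer prediction mechanism. Han, Schoenebeck, Tao, and Xia (WWW 2025) determined this threshold for binary signals under an ex-ante and an interim solution concept, the second only for sufficiently many agents. We prove their interim formula for every $n\ge2$, and then remove the restriction to binary signals. For every finite signal set and every strictly proper scoring rule, both thresholds lie within an explicit additive constant of the thresholds for symmetric deviations. The ex-ante threshold is given by an exact formula for a class of instances that includes the log rule with affiliated signals. In general the formula fails already with three signals, our additive term is optimal up to a constant factor, and both thresholds are NP-hard to compute. Finally, we find the most collusion-resistant scoring rules for binary signals and, in the ex-ante sense, for Dirichlet priors.

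## 1 Introduction

The peer prediction mechanism [10] pays an agent according to how well her report predicts the report of a peer. Truthful reporting is a strict equilibrium, but a group can often earn more by agreeing on false reports in advance. Its members then lose against honest peers and gain against one another, so the outcome depends on the size of the group.

**Example 1 (Peer grading).** Thirty students grade an essay on a five-point scale. A group of friends could all submit the top grade. They could also merge two adjacent grades, or divide into teams that follow different rules. The instructor wants to know the smallest group for which some such plan pays.

Han, Schoenebeck, Tao, and Xia [5] formalized this problem through the ex-ante Bayesian $k$-strong equilibrium and the Bayesian $k$-strong equilibrium. For each, they computed the largest $k$ for which truthful reporting is an equilibrium. Both of their theorems assume two signals. The second also assumes that the number of agents exceeds a bound depending on the prior and the scoring rule. Neither covers Example 1, which leads to our question.

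> **How large must a group be to profit from misreporting, when the number of agents and the signal set are arbitrary?**

### 1.1 Our Contribution

Let $k_E$ and $k_B$ be the thresholds for the two solution concepts. We first show that the formula of [5] for $k_B$ holds for all $n\ge2$ (Theorem 1).

We then allow any finite signal set. Let $\lambda_E$ and $\lambda_B$ be the critical fractions of deviators when all of them use the same strategy. These fractions do not depend on $n$. Our main result (Theorem 2) says that, against all deviations and for both $X\in\{E,B\}$,
$$\min\{n,\ \lambda_X(n-1-\kappa)\}\ \le\ k_X\ \le\ \lambda_X(n-1)+1,$$
where $\kappa$ is an explicit constant of the instance and the lower bound applies once $n-1>\kappa$.

One would like to delete $\kappa$, as is possible for two signals. We do so for $k_E$ when the payments are supermodular, conditionally positive semidefinite, or a sum of the two (Theorem 3). In general it cannot be done. With three signals, a pair of agents can profit even though every profitable symmetric deviation needs a seventh of the population. Moreover, $\kappa$ is the right error term up to a constant factor (Theorem 4), and both thresholds are NP-hard to compute (Theorem 5).

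Han et al. suggest choosing the scoring rule to maximize the threshold. Theorem 6 solves this problem for binary signals and, ex ante, for Dirichlet priors. It also gives a guarantee for every conditionally i.i.d. prior that does not depend on the number of signals.

### 1.2 Related Work

The closest work is [5], whose model and solution concepts we use. They are bounded-size Bayesian versions of the strong equilibrium of Aumann [1], and were later applied to voting [6]. The proofs in [5] compare a deviation with its average strategy, and use convexity in the ex-ante case. We use both ideas. What is new in Theorem 2 is that the error of this comparison is bounded by the deviators' own loss, separately for each signal.

Jurca and Faltings [8] use automated mechanism design to find collusion-resistant payments for binary feedback, which may depend on many reference reports. Kong, Ligett, and Schoenebeck [9] tune the scoring rule for binary signals so that truthful reporting pays more than other equilibria. Shnayder and Parkes [14] study coordination on peer grading data. Frongillo and Witkowski [4] show that every minimal peer prediction mechanism comes from a scoring rule, and Lemma 1 is a version of their result. Our optimal payment for Dirichlet priors is the inverse-frequency reward of the Peer Truth Serum (see [12]) plus a term depending only on the peer's report.

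Theorem 3 uses the classical fact that the quantile coupling maximizes supermodular expectations [15]. Its algorithmic part adapts techniques for labeling problems with ordered labels [2, 7].

## 2 Preliminaries

Let $S$ be a finite set of $m\ge2$ signals. We identify a signal with its point mass in the simplex $\Delta_S$, and extend every matrix $W$ on $S\times S$ to a bilinear form. For a real function $g$, let $\operatorname{osc}g=\max g-\min g$.

### 2.1 Peer Prediction Mechanism

There are $n\ge2$ agents whose signals follow a symmetric common prior. Two distinct agents receive $(s,t)$ with probability $P(s,t)=P(t,s)$. The marginal is $p(s)>0$, and the posterior after signal $s$ is $q_s=q(\cdot\mid s)=P(s,\cdot)/p(s)$. We assume that the posteriors are pairwise distinct. The prior is *conditionally i.i.d.* if the signals are i.i.d. given a hidden state $\omega$. In that case $P$ is positive semidefinite and is available for every $n$.

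Fix a strictly proper scoring rule $PS$. An agent who reports $a$ earns $R(a,b)=PS(b,q_a)$ against a peer who reports $b$, and her utility is the average over her $n-1$ peers. Strict properness gives
$$D(s,a):=R(s,q_s)-R(a,q_s)>0\qquad(a\ne s).$$
We call a matrix with this property *strictly truthful*, and write $D_{\min}=\min_{a\neq s}D(s,a)$. An *instance* is a pair $(P,R)$. The following lemma, proved in Appendix A, lets us construct instances directly.

**Lemma 1.** *Every strictly truthful matrix has the form $R(a,b)=PS(b,q_a)$ for a strictly proper scoring rule $PS$.*

### 2.2 Equilibria and Thresholds

A strategy is a map $\sigma:S\to\Delta_S$, and $\sigma^*$ is the truthful strategy. In a *deviation*, the members of a group $C$ play $(\sigma_i)_{i\in C}$ and everybody else is truthful. Let $\Delta_i(s)$ be the resulting change in the expected utility of member $i$ given signal $s$, and let $\Delta_i=\sum_sp(s)\Delta_i(s)$.

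**Definition 1 ([5]).** A deviation *succeeds ex ante* if all $\Delta_i$ are nonnegative and one is positive. It *succeeds in the interim* if all $\Delta_i(s)$ are nonnegative and one is positive. Truthful reporting is an *ex-ante Bayesian $k$-strong equilibrium* (respectively, a *Bayesian $k$-strong equilibrium*) if no deviation of at most $k$ agents succeeds ex ante (respectively, in the interim).

Let $k_E$ and $k_B$ be the largest such $k\le n$. Interim success implies ex-ante success, so $1\le k_E\le k_B$.

### 2.3 Losses and Gains

Define
$$L_s(\sigma)=R(s-\sigma(s),\,q_s),\qquad \Gamma_s(\sigma,\tau)=\sum_tq(t\mid s)\,R(\sigma(s),\,\tau(t)-t).$$
The *loss* $L_s(\sigma)=\sum_a\sigma(a\mid s)D(s,a)$ is the cost of playing $\sigma$ against honest peers. The *gain* $\Gamma_s(\sigma,\tau)$ is the effect of one peer switching to $\tau$. Both are affine in each strategy, and
$$\Delta_i(s)=-L_s(\sigma_i)+\frac1{n-1}\sum_{j\in C\setminus\{i\}}\Gamma_s(\sigma_i,\sigma_j).\tag{1}$$
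We write $\Gamma_s(\sigma)=\Gamma_s(\sigma,\sigma)$, and drop the subscript $s$ to denote the average over $s\sim p$.

If $k$ agents all play $\sigma$, then (1) equals $\lambda\Gamma_s(\sigma)-L_s(\sigma)$ with $\lambda=\frac{k-1}{n-1}$. The *critical fractions* are therefore
$$\lambda_E=\inf\{\lambda>0:\ \text{some }\sigma\ne\sigma^*\text{ has }\lambda\Gamma(\sigma)\ge L(\sigma)\},$$
$$\lambda_B=\inf\{\lambda>0:\ \text{some }\sigma\ne\sigma^*\text{ has }\lambda\Gamma_s(\sigma)\ge L_s(\sigma)\text{ for all }s\},$$
with $\inf\emptyset=\infty$. Equivalently, $\lambda_E=\inf\{L(\sigma)/\Gamma(\sigma):\Gamma(\sigma)>0\}$. If $\sigma$ misreports with probability $\varepsilon$, then $L(\sigma)\ge\varepsilon D_{\min}$ and $\Gamma(\sigma)\le\varepsilon\operatorname{osc}R$. Hence
$$\lambda_B\ge\lambda_E\ge D_{\min}/\operatorname{osc}R.\tag{2}$$

## 3 Thresholds on the Group Size

We begin with two signals, under the assumptions of [5] on the prior.

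**Theorem 1.** *Let $S=\{\ell,h\}$ and $0<q(h\mid\ell)<q(h\mid h)<1$. Put $A_h=R(h,h)-R(h,\ell)$, $A_\ell=R(\ell,\ell)-R(\ell,h)$, and*
$$\lambda^h=\frac{D(\ell,h)}{q(\ell\mid\ell)A_h},\qquad\lambda^\ell=\frac{D(h,\ell)}{q(h\mid h)A_\ell},$$
*where a ratio is $\infty$ if its denominator is not positive. For every $n\ge2$,*
$$k_B=\min\{n,\ \lceil(n-1)\lambda^h\rceil,\ \lceil(n-1)\lambda^\ell\rceil\}.$$

**Example 2.** The running example of [5] uses the Brier rule $PS(b,z)=2z(b)-\|z\|^2$ with $q(h\mid h)=0.8$ and $q(\ell\mid\ell)=0.6$. Here $\lambda^h=4/9$ and $\lambda^\ell=1$. The explicit conditions in [5] require more than $100$ agents for this instance. Theorem 1 gives $k_B=\lceil4(n-1)/9\rceil$ for every $n$.

For general signal sets, the error term is
$$\kappa=\max_{a\ne s}\frac{\operatorname{osc}\big(R(a,\cdot)-R(s,\cdot)\big)}{D(s,a)}.$$

**Theorem 2.** *For every instance, every $n\ge2$, and $X\in\{E,B\}$, we have $k_X\le\lambda_X(n-1)+1$. If $n-1>\kappa$, then also*
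$$k_X\ge\min\{n,\ \lambda_X(n-1-\kappa)\}.$$
*In particular, $k_X=\min\{1,\lambda_X\}\,n+O(1)$ for a fixed instance.*

Thus assigning different strategies to different members saves a group only a bounded number of agents. For the Brier rule, $D(s,a)=\|q_s-q_a\|^2$ and $\kappa\le2\sqrt2/\min_{a\ne s}\|q_s-q_a\|$.

The next theorem gives conditions under which nothing is saved. A matrix $W$ is *supermodular* for an order on $S$ if $W(a'-a,\,b'-b)\ge0$ whenever $a<a'$ and $b<b'$. It is *conditionally positive semidefinite* if $W(x,x)\ge0$ for every vector $x$ whose entries sum to zero.

**Theorem 3.** *Suppose that $R$ is supermodular, or that $P$ is positive semidefinite and $R$ is the sum of a supermodular and a conditionally positive semidefinite matrix. Then for every $n\ge2$,*
$$k_E=\min\{n,\ \lfloor\lambda_E(n-1)\rfloor+1\},\qquad\lambda_E=\min_{f:S\to S,\ \Gamma(f)>0}\frac{L(f)}{\Gamma(f)}.$$
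*If $R$ is supermodular for a given order, $k_E$ is computable in polynomial time.*

**Corollary 1.** *The formula of Theorem 3 holds in each of these cases.*

1. *The log rule, when $P>0$ and the signals are affiliated, that is, $\log P$ is supermodular.*
2. *The log rule with three signals and any conditionally i.i.d. prior with $P>0$.*
3. *The Brier rule with any conditionally i.i.d. prior whose marginal $p$ is uniform.*
4. *Any rule with positively correlated binary signals. Here the formula is Theorem 1 of [5].*

Both thresholds have closed forms in the usual symmetric noise model.

**Proposition 1.** *Let $p$ be uniform, $0<\rho<1$, and $q(t\mid s)=\rho\mathbf 1[t=s]+\varepsilon$ with $\varepsilon=(1-\rho)/m$. Under the Brier or log rule, for all $m,n\ge2$,*
$$k_E=\lfloor\rho(n-1)\rfloor+1,\qquad k_B=\lceil\rho(n-1)/(1-\varepsilon)\rceil.$$

These results suggest that the critical fraction might always determine the threshold up to rounding, at least for large $n$. This is false.

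**Theorem 4.**

1. *For every $n\ge2$ there is a conditionally i.i.d. instance with three signals and $P>0$ in which $\lambda_B\ge\lambda_E\ge1/7$ but $k_E=k_B=1$.*
2. *For every $M\ge2$ there is a conditionally i.i.d. instance with four signals, $\kappa=O(M)$, and $\lambda_E=\lambda_B=\lambda\in[1/9,1/7]$, such that for every $n\ge2$,*
$$k_E\le k_B\le\max\{1,\ \lambda(n-1-M/3)+2\}.$$

By Part 2, the term $\kappa$ in Theorem 2 cannot be replaced by $o(\kappa)$, however large $n$ is. There is also no efficiently computable formula of another kind, unless $\mathrm P=\mathrm{NP}$.

**Theorem 5.** *Given rational $P$ and $R$, and $n$ in unary, it is NP-hard to compute $k_E$ and NP-hard to compute $k_B$. This holds even for conditionally i.i.d. priors with three states.*

### 3.1 Proof of Theorem 1

Write $\alpha=q(h\mid h)$, $\gamma=q(\ell\mid\ell)$, and $\rho=\alpha+\gamma-1>0$. Since $q_h-q_\ell=\rho(h-\ell)$,
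$$D(h,\ell)+D(\ell,h)=\rho(A_h+A_\ell).\tag{3}$$
So $A_h+A_\ell>0$, and by symmetry we may assume $A_h>0$.

Consider a group of size $k$, and let $\lambda=\frac{k-1}{n-1}$. Member $i$ misreports $\ell$ with probability $x_i$ and misreports $h$ with probability $y_i$. Put
$$X_i=\frac1{n-1}\sum_{j\in C\setminus\{i\}}x_j,\qquad Y_i=\frac1{n-1}\sum_{j\in C\setminus\{i\}}y_j.$$
Both lie in $[0,\lambda]$. Given signal $h$ or $\ell$, the probability that a random peer of $i$ reports $h$ changes by
$$\delta_i^h=(1-\alpha)X_i-\alpha Y_i\qquad\text{or}\qquad\delta_i^\ell=\gamma X_i-(1-\gamma)Y_i.$$
Therefore
$$\Delta_i(h)=(1-y_i)A_h\delta_i^h+y_i\big(-A_\ell\delta_i^h-D(h,\ell)\big),\tag{4}$$
$$\Delta_i(\ell)=(1-x_i)(-A_\ell\delta_i^\ell)+x_i\big(A_h\delta_i^\ell-D(\ell,h)\big).\tag{5}$$

**Step 1: large groups succeed.** If all members always report $h$, then $\Delta_i(h)=A_h(1-\alpha)\lambda$ and $\Delta_i(\ell)=A_h\gamma\lambda-D(\ell,h)$. This succeeds when $\lambda\ge\lambda^h$, that is, when $k>\lceil(n-1)\lambda^h\rceil$. Likewise, always reporting $\ell$ succeeds when $\lambda\ge\lambda^\ell$.

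**Step 2: small groups fail.** Suppose that $\lambda<\min\{\lambda^h,\lambda^\ell\}$ and that (4) and (5) are nonnegative for all $i$. We show that every member is truthful.

*Case $A_\ell>0$.* We have $-A_\ell\delta_i^h\le A_\ell\alpha\lambda<D(h,\ell)$, so the last bracket in (4) is negative. Hence $y_i<1$ and $\delta_i^h\ge0$. In the same way, (5) gives $\delta_i^\ell\le0$. But $\delta_i^\ell-\delta_i^h=\rho(X_i+Y_i)$, so $X_i=Y_i=0$. Now (4) and (5) force $x_i=y_i=0$.

*Case $A_\ell\le0$.* Now $0\le-A_\ell<A_h$, so the coefficients of $\delta_i^h$ in (4) and of $\delta_i^\ell$ in (5) lie in $[0,A_h]$. Choose $i$ with the largest $x_i$. Then $\delta_i^\ell\le\gamma\lambda x_i$, and
$$0\le\Delta_i(\ell)\le x_i\big(A_h\gamma\lambda-D(\ell,h)\big).$$
The bracket is negative, so every $x_j$ is zero. Then $\delta_j^h\le0$ for every $j$, and (4) gives $0\le-y_jD(h,\ell)$. So every $y_j$ is zero. ∎

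### 3.2 Proof of Theorem 2

**Step 1: the upper bound.** Let $k\le n$ and $\frac{k-1}{n-1}>\lambda_B$. There are $\lambda<\frac{k-1}{n-1}$ and $\sigma\ne\sigma^*$ with $\lambda\Gamma_s(\sigma)\ge L_s(\sigma)$ for all $s$. Then every $\Gamma_s(\sigma)$ is nonnegative, and it is positive for any signal that $\sigma$ misreports. So $k$ agents playing $\sigma$ succeed in the interim. Hence $k_B-1\le\lambda_B(n-1)$. The argument for $k_E$ is the same with the subscripts dropped.

**Step 2: comparison with the average strategy.** Take any deviation by $k$ agents, and let $\bar\sigma=\frac1k\sum_i\sigma_i$. Averaging (1) gives
$$\frac{n-1}{k}\sum_i\Delta_i(s)=-(n-1)L_s(\bar\sigma)+(k-1)\Gamma_s(\bar\sigma)-V_s,$$
where $V_s=\frac1k\sum_i\big[\Gamma_s(\sigma_i,\sigma_i)-\Gamma_s(\sigma_i,\bar\sigma)\big]$.

Let $z_i=\sum_tq(t\mid s)\sigma_i(t)\in\Delta_S$, and let $\bar z$ be the average of the $z_i$. Since $\sum_i(z_i-\bar z)=0$,
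$$V_s=\frac1k\sum_iR(\sigma_i(s),\,z_i-\bar z)=\frac1k\sum_i\sum_a\sigma_i(a\mid s)\,R(a-s,\,z_i-\bar z).$$
As $z_i$ and $\bar z$ are distributions, $|R(a-s,z_i-\bar z)|\le\kappa D(s,a)$. Thus $|V_s|\le\kappa L_s(\bar\sigma)$, and
$$\frac{n-1}{k}\sum_i\Delta_i(s)\le(k-1)\Gamma_s(\bar\sigma)-(n-1-\kappa)L_s(\bar\sigma).\tag{6}$$

**Step 3: the lower bound.** Let $n-1>\kappa$ and $k_X<n$. Some deviation by $k=k_X+1$ agents succeeds. Its members are not all truthful, so $\bar\sigma\ne\sigma^*$. If $X=B$, the left side of (6) is nonnegative for every $s$. If $X=E$, its average over $s\sim p$ is nonnegative. In both cases $\bar\sigma$ shows that $\lambda_X\le k_X/(n-1-\kappa)$. ∎

### 3.3 Proof Sketches of Theorems 3–5

For Theorem 3, we round the average strategy to a random pure strategy, using the same quantile for all signals. On average, the group does at least as well when all its members follow that pure strategy. The full proof is in Appendix B.

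For Theorem 4, we add a penalty that vanishes against honest peers and can only hurt a symmetric group, but becomes a reward when members take opposite roles. For Theorem 5, we add a commonly known signal, on which the best deviation must maximize a quadratic form over the simplex. The full proofs are in Appendix D.

## 4 Choosing the Scoring Rule and Future Directions

### 4.1 The Most Robust Scoring Rules

Consider a conditionally i.i.d. prior and the operator $(T\phi)(s)=\sum_tq(t\mid s)\phi(t)$. It is self-adjoint in $L^2(p)$, with eigenvalues in $[0,1]$. Let $r$ be the largest number such that the eigenfunctions with eigenvalue at least $r$ separate the signals. The range of $T$ separates the signals because the posteriors are distinct, so $r>0$. If the second largest eigenvalue has an injective eigenfunction, then $r$ equals that eigenvalue, which is the maximal correlation [13] of two agents' signals.

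**Theorem 6.** *Let $n\ge2$.*

1. *For every conditionally i.i.d. prior, some strictly proper scoring rule has $k_E\ge\lfloor\frac r{2-r}(n-1)\rfloor+1$.*
2. *If $q_s=\rho s+(1-\rho)p$ for all $s$, with $0<\rho<1$, then the maximum of $k_E$ over all strictly proper scoring rules is $\lfloor\rho(n-1)\rfloor+1$. It is attained by $R(a,b)=-\mathbf 1[a\ne b]/p(b)$.*
3. *For the binary priors of Theorem 1, with $\rho=q(h\mid h)-q(h\mid\ell)$, the maximum of $k_B$ is $\lceil\rho(n-1)/w\rceil$, where $w=\min\{q(h\mid h),q(\ell\mid\ell)\}$.*

Part 2 covers all Dirichlet–categorical priors and all the binary priors of Theorem 1. These have $r=\rho$, so the fraction in Part 1 is within a factor $2-r$ of the best possible guarantee in terms of $r$. The proof is in Appendix C.

**Example 3.** Take $n=100$ in Example 2. The Brier rule has $k_E=27$ and $k_B=44$. The largest achievable values are $k_E=40$ and $k_B=66$.

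### 4.2 Future Directions

Three questions remain open. First, with three or more signals we determine $k_B$ exactly only in Proposition 1, and we have no interim analogue of Theorem 3. Second, Theorems 4 and 5 use specially constructed scoring rules, and Theorems 4(2) and 5 use posteriors with zero entries. We do not know whether hardness persists for the log or Brier rule. Third, we do not know the best guarantee in Theorem 6(1), which lies between $r/(2-r)$ and $r$.

## A Proof of Lemma 1

Fix $0<\varepsilon<D_{\min}/2$, and let $G_a(z)=R(a,z)+\varepsilon\|z-q_a\|^2$. For $z\in\Delta_S$, let $a(z)$ maximize $G_a(z)$, and define
$$PS(b,z)=G_{a(z)}(b)-\varepsilon\|b-z\|^2.$$
Then $\mathbb E_{b\sim z'}PS(b,z)=G_{a(z)}(z')-\varepsilon\|z'-z\|^2$, which is uniquely maximized at $z=z'$. So $PS$ is strictly proper. Since $\|q_s-q_a\|^2\le2$, we have $a(q_s)=s$, and hence $PS(b,q_s)=R(s,b)$. ∎

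## B Proofs of Theorem 3 and Corollary 1

Identify $S$ with $\{1,\dots,m\}$ in the given order. For a matrix $W$, put
$$Q_W(\sigma,\tau)=\sum_{s,t}P(s,t)\,W(\sigma(s),\tau(t)),$$
so that $\Gamma(\sigma,\tau)=Q_R(\sigma,\tau)-Q_R(\sigma,\sigma^*)$.

Take a deviation by $k\ge2$ agents with average strategy $\bar\sigma$. Let $\theta$ be uniform on $(0,1)$, and let $f_\theta(s)$ be the $\theta$-quantile of $\bar\sigma(s)$. Then $f_\theta$ is a random pure strategy with mean $\bar\sigma$. We claim that
$$\frac1{k(k-1)}\sum_{i\ne j}Q_W(\sigma_i,\sigma_j)\le\mathbb E\,Q_W(f_\theta,f_\theta)\tag{7}$$
for each kind of summand $W$ allowed in the theorem.

**Step 1: supermodular $W$.** Telescoping gives
$$W(a,b)=W(a,1)+W(1,b)-W(1,1)+\sum_{u,u'}w_{uu'}\mathbf 1[a>u]\,\mathbf 1[b>u'],$$
where the $w_{uu'}\ge0$ are the adjacent cross differences of $W$. Let $F_{su}$ be the probability that $\bar\sigma(s)$ exceeds $u$.

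Choose a uniformly random ordered pair of distinct members. Given signals $(s,t)$, their reports $(a,b)$ have marginals $\bar\sigma(s)$ and $\bar\sigma(t)$. Hence $\Pr[a>u,\,b>u']\le\min\{F_{su},F_{tu'}\}$. The pair $(f_\theta(s),f_\theta(t))$ has the same marginals and attains equality. This proves (7).

**Step 2: conditionally positive semidefinite $W$.** Write $P=\sum_lc_lc_l^{\top}$. If $x$ is a difference of two strategies, then $x_l=\sum_sc_l(s)x(s)$ has zero sum, so $Q_W(x,x)=\sum_lW(x_l,x_l)\ge0$. The left side of (7) equals
$$Q_W(\bar\sigma,\bar\sigma)-\frac1{k(k-1)}\sum_iQ_W(\sigma_i-\bar\sigma,\sigma_i-\bar\sigma),$$
and the right side equals $Q_W(\bar\sigma,\bar\sigma)+\mathbb E\,Q_W(f_\theta-\bar\sigma,f_\theta-\bar\sigma)$. This proves (7).

**Step 3: the threshold.** By linearity, (7) holds for $W=R$. The other terms of (1) are affine in a single strategy, so with $\lambda=\frac{k-1}{n-1}$,
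$$\frac1k\sum_i\Delta_i\le\mathbb E\big[\lambda\Gamma(f_\theta)-L(f_\theta)\big].\tag{8}$$
Let $\lambda^*$ be the minimum over pure strategies in the theorem, with $\min\emptyset=\infty$. If $\lambda\le\lambda^*$, the right side of (8) is nonpositive and the deviation fails. If $\lambda>\lambda^*$, the minimizing pure strategy succeeds. This gives the formula for $k_E$ with $\lambda^*$ in place of $\lambda_E$.

Taking all $\sigma_i=\sigma$ in (7) gives $\Gamma(\sigma)\le\mathbb E\,\Gamma(f_\theta)$, while $L(\sigma)=\mathbb E\,L(f_\theta)$. Hence $\lambda_E=\lambda^*$.

**Step 4: computation.** If $R$ is supermodular, the right side of (8) is an affine function of $(F_{su})$ plus
$$\lambda\sum_{s,t,u,u'}P(s,t)\,w_{uu'}\min\{F_{su},F_{tu'}\}.$$
Maximizing it subject to $1\ge F_{s1}\ge\dots\ge F_{s,m-1}\ge0$ is a linear program of polynomial size. Its value is $\max_f[\lambda\Gamma(f)-L(f)]$, which is positive exactly when $k>k_E$. Binary search on $k$ finds $k_E$. ∎

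**Proof of Corollary 1.** The log rule has $R(a,b)=\log P(a,b)-\log p(a)$, which gives Part 1. The Brier rule with uniform $p$ has $R(a,b)=2mP(a,b)-\|q_a\|^2$, which gives Part 3.

For Part 2, let $W=(R+R^\top)/2$. The antisymmetric matrix $R-W$ is conditionally positive semidefinite. Since $P$ is positive semidefinite,
$$d_{ab}:=W(a-b,a-b)=\log\frac{P(a,a)P(b,b)}{P(a,b)^2}\ge0.$$
Order the signals so that $d_{13}$ is the largest of these. The adjacent cross differences of $W$ are $w_{11}=d_{12}$, $w_{22}=d_{23}$, and $w_{12}=w_{21}=(d_{13}-d_{12}-d_{23})/2$. If $w_{12}\ge0$, then $W$ is supermodular. Otherwise $|w_{12}|\le\min\{w_{11},w_{22}\}$, so $W$ is conditionally positive semidefinite.

For Part 4, $R$ is supermodular by (3). Let $\Phi(f)=\lambda\Gamma(f)-L(f)$, and let $f^h$, $f^\ell$, and $f^-$ be the two constant strategies and the strategy that always lies. Comparing terms for each pair $(s,t)$ gives $\Phi(f^-)+\Phi(\sigma^*)\le\Phi(f^h)+\Phi(f^\ell)$. As $\Phi(\sigma^*)=0$, only the constant strategies matter. Their ratios $L/\Gamma$ are $D(\ell,h)/A_h$ and $D(h,\ell)/A_\ell$, as in [5]. ∎

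## C Proofs of Theorem 6 and Proposition 1

In this appendix and the next, $(s,t)\sim P$, and $a\sim\sigma(s)$ and $b\sim\sigma(t)$ are independent given $(s,t)$.

**Lemma 2.** *Let $T\phi=r\phi$ with $r>0$, and let $R(a,b)=2\phi(a)\phi(b)-r\phi(a)^2-r\phi(b)^2$. Then $D(s,a)=r(\phi(a)-\phi(s))^2$, and $\Gamma(\sigma)\le\frac{2-r}rL(\sigma)$ for every $\sigma$.*

*Proof.* Up to a term that does not depend on $a$, we have $R(a,q_s)=2r\phi(a)\phi(s)-r\phi(a)^2$. This gives $D$. Put $\xi=\phi(a)-\phi(s)$ and $\eta=\phi(b)-\phi(t)$, which have the same distribution. Then
$$R(a,b)-R(a,t)=2\xi\eta-r\eta^2+2\big(\phi(s)-r\phi(t)\big)\eta.$$
Given $t$, the variable $\eta$ is independent of $s$, and $\phi(s)$ has mean $r\phi(t)$. So the last term has mean zero. Therefore $\Gamma(\sigma)\le(2-r)\mathbb E\xi^2$, while $L(\sigma)=r\,\mathbb E\xi^2$. ∎

**Theorem 6, Part 1.** Take finitely many eigenfunctions that separate the signals and have eigenvalues $r_j\ge r$. Let $R$ be the sum of their matrices from Lemma 2. It is strictly truthful and conditionally positive semidefinite. Since $(2-r_j)/r_j\le(2-r)/r$, it has $\lambda_E\ge r/(2-r)$. Now apply Lemma 1 and Theorem 3.

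**Part 2.** Here $P=\rho\operatorname{diag}(p)+(1-\rho)pp^\top$, which is positive semidefinite. For any strictly truthful $R$, the constant strategies $f^c\equiv c$ satisfy
$$\sum_cp(c)L(f^c)=\rho\Big(\sum_cp(c)R(c,c)-R(p,p)\Big)=\rho\sum_cp(c)\Gamma(f^c).$$
So some $c$ has $\rho\Gamma(f^c)\ge L(f^c)>0$. Hence $\lambda_E\le\rho$, and Theorem 2 gives the upper bound.

Now let $R(a,b)=(\mathbf 1[a=b]-1)/p(b)$. This matrix is conditionally positive semidefinite and has $D(s,a)=\rho/p(s)$ for $a\ne s$. Let $f$ be a pure strategy with $N$ fixed points, and let $\pi$ be the distribution of $f(s)$. Then $L(f)=\rho(m-N)$ and
$$\Gamma(f)=\rho(m-N)+(1-\rho)\Big(m-1-\sum_c\frac{\pi(c)(1-\pi(c))}{p(c)}\Big).$$
Every fixed point $c$ has $\pi(c)\ge p(c)$, so the sum is at least $\sum_{f(c)=c}(1-\pi(c))\ge N-1$. Thus $\Gamma(f)\le m-N=L(f)/\rho$, and Theorem 3 gives the lower bound.

**Part 3.** Let $\lambda=\min\{\lambda^h,\lambda^\ell\}$. Then $D(\ell,h)\ge\lambda wA_h$ and $D(h,\ell)\ge\lambda wA_\ell$. Adding these and using (3) gives $\lambda\le\rho/w<1$.

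Conversely, any positive numbers $A_h,A_\ell,D(h,\ell),D(\ell,h)$ satisfying (3) come from a strictly truthful matrix. Indeed, choose the two rows to have the given differences $A_h$ and $A_\ell$, and shift one row by a constant to obtain $D(h,\ell)$. So for any $A_h,A_\ell>0$ we can arrange
$$\lambda^h=\lambda^\ell=\frac{\rho(A_h+A_\ell)}{q(\ell\mid\ell)A_h+q(h\mid h)A_\ell}.$$
The supremum of this expression is $\rho/w$. The ceiling function is left-continuous, so by Theorem 1 the value $\lceil\rho(n-1)/w\rceil$ is attained. ∎

**Proof of Proposition 1.** Both rules give a positive affine transformation of $R(a,b)=\mathbf 1[a=b]$, so we use this matrix. The value of $k_E$ follows from Theorem 6(2).

For $k_B$, let $\lambda=\frac{k-1}{n-1}$. Truthful reporting pays $\varepsilon+\rho$ under every signal. A false report pays at most $\varepsilon+\lambda(1-\varepsilon)$, with equality if the whole group always makes that report. If $\lambda(1-\varepsilon)\ge\rho$, a constant strategy therefore succeeds, with a strict gain on the signal that it reports.

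Otherwise every false report pays less than $\varepsilon+\rho$. Suppose that member $i$ loses under no signal, and let $\tau$ be the average strategy of her $n-1$ peers. Her true report must then pay at least $\varepsilon+\rho$, so $\sum_tq(t\mid s)\tau(s\mid t)\ge\varepsilon+\rho$ for each $s$. Summing over $s$ gives $\sum_t\tau(t\mid t)\ge m$. So all her peers are truthful, and she does not gain. ∎

## D Proofs of Theorems 4 and 5

**Proof of Theorem 4(1).** Let $S=\{-1,0,1\}$ and $p=(\frac14,\frac12,\frac14)$. Take two equally likely states with signal distributions $p(s)(1\pm s/\sqrt2)$. Then $q(t\mid s)=p(t)(1+st/2)$, so $\phi(s)=s$ is an eigenfunction with eigenvalue $1/4$. By Lemma 2, the matrix
$$R_0(a,b)=2ab-(a^2+b^2)/4$$
has $D(s,a)=(s-a)^2/4$ and $\lambda_E\ge1/7$.

The function $\psi(a)=2a^2-1$ has mean zero in both states. Let $R_1=R_0-M\psi\psi^\top$ with $M\ge0$. The new term vanishes against a truthful peer, so $D$ and $L$ are unchanged. It changes $\Gamma(\sigma)$ by
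$$-M\,\mathbb E[\psi(a)\psi(b)]=-M\,\mathbb E_\omega\big(\mathbb E[\psi(a)\mid\omega]\big)^2\le0.\tag{9}$$
So $R_1$ also has $\lambda_E\ge1/7$.

Now take $M=n$. Let one agent always report $0$ and another always report $1$. We have $R_1(0,1)=R_1(1,0)=n-\frac14$ and $R_1(a,q_s)=\frac14\big(s^2-(s-a)^2\big)-\frac18\le\frac18$. Under every signal, each of the two agents has gain at least $n-\frac38$ and loss at most $1$. By (1) they succeed in the interim, so $k_E=k_B=1$. ∎

The remaining constructions use the following lemma.

**Lemma 3.** *Let $(P,R_0)$ be a conditionally i.i.d. instance on $S$ with all entries of $R_0$ at least $1$. Let $\psi$ have mean zero in every state, let $M\ge0$, and put $R_1=R_0-M\psi\psi^\top$ and $v=\max_{\nu\in\Delta_S}R_1(\nu,\nu)$. Suppose that $\lambda_E(P,R_0)\ge1/v$.*

*Add a signal $*$, and a new state of probability $1/2$ in which every agent receives $*$. Extend $R_1$ to a matrix $R$ by $R(*,*)=1$ and $R(*,c)=R(c,*)=0$ for $c\in S$. Then $R$ is strictly truthful, and the new instance has $\lambda_E=\lambda_B=1/v$.*

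*Proof.* The posteriors of the old signals are unchanged. For $c\in S$ we have $D(*,c)=1$ and $D(c,*)=R_0(c,q_c)\ge1$, so $R$ is strictly truthful. Taking $\nu$ to be the signal distribution of an old state shows $v\ge1$. Put $\lambda=1/v$.

Consider the strategy that plays a maximizer $\nu$ on $*$ and is otherwise truthful. It has $L_*=1$, $\Gamma_*=v$, and $L_c=\Gamma_c=0$ for $c\in S$. So $\lambda_B\le\lambda$.

It remains to show, for every $\sigma$, that
$$\lambda\Gamma(\sigma)-L(\sigma)=\mathbb E\big[(1-\lambda)R(a,t)+\lambda R(a,b)-R(s,t)\big]\le0.$$
First condition on the new state. If $\sigma$ misreports $*$ with probability $x$, the expectation is at most
$$(1-\lambda)(1-x)+\lambda\big((1-x)^2+x^2v\big)-1\le(1-x)+x-1=0.$$

Next condition on being in an old state, and set $\psi(*)=0$. As in (9), the term $-M\psi\psi^\top$ contributes a nonpositive amount, so we discard it. Then replace every report $*$ by a fixed signal of $S$. This lowers no payment, because the entries involving $*$ are at most $1$ and those of $R_0$ are at least $1$. What remains is $\lambda\Gamma-L$ for a strategy in the instance $(P,R_0)$, and this is nonpositive by assumption. ∎

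**Proof of Theorem 4(2).** Take the three-signal instance above and add $7$ to every entry of $R_0$. This changes neither $L$ nor $\Gamma$, and all entries now exceed $1$. For $\nu\in\Delta_S$ and $y=\nu(1)+\nu(-1)$,
$$R_1(\nu,\nu)\le g(y):=7+2y^2-y/2-M(2y-1)^2,$$
with equality if $\nu(-1)=0$. For $M\ge2$, the function $g$ is concave and is maximized at $y=\frac{8M-1}{16M-8}\in(\frac12,\frac58]$. Its maximum $v$ lies in $[7,9]$.

Lemma 3 now gives a four-signal instance with $\lambda_E=\lambda_B=\lambda=1/v$. It has $D_{\min}=1/4$ and entries of size $O(M)$, so $\kappa=O(M)$.

Write $e_0,e_1$ for the point masses at $0$ and $1$. For the maximizing $y$, put $\nu=(1-y)e_0+ye_1$ and $\delta=(1-y)(e_1-e_0)$. Both $\nu+\delta$ and $\nu-\delta$ are distributions. Since $R_1$ is symmetric and $g'(y)=0$, we have $R_1(\delta,\nu)=R_1(\nu,\delta)=0$. Also,
$$R_1(\delta,\delta)=-(1-y)^2(4M-2)\le-\tfrac9{64}\cdot3M<-M/3.$$

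Let $k$ be even. On signal $*$, let half of the group play $\nu+\delta$ and the other half play $\nu-\delta$. On the other signals, let all members be truthful, so that their utilities there are unchanged. A member playing $\nu_i$ on $*$ has loss $1$ and total gain
$$kR_1(\nu_i,\nu)-R_1(\nu_i,\nu_i)=(k-1)v-R_1(\delta,\delta)>(k-1)v+M/3.$$
By (1), the deviation succeeds in the interim whenever $k\le n$ and $k-1\ge x:=\lambda(n-1-M/3)$. The least even $k\ge2$ with $k-1\ge x$ satisfies $k-1\le\max\{1,x+2\}$. Finally, $k_B\le k-1$, and this holds trivially if $k>n$. ∎

**Proof of Theorem 5.** Let $G$ be the adjacency matrix of a graph on $\{1,\dots,N\}$ with clique number $c$. Computing $c$ is NP-hard [3]. The Motzkin–Straus theorem [11] states that the maximum of $G(\nu,\nu)$ over all distributions $\nu$ on the vertices is $1-1/c$.

Let $S=\{0,\dots,N+1\}$ and $m=N+2$, and extend $G$ to $S$ by zeros. Put $x_s=\frac{2s}{N+1}-1$, and take two equally likely states with signal distributions $(1\pm x_s)/m$. Then $q(t\mid s)=(1+x_sx_t)/m$. With $H=m^3$ and $K=4H+1$, define
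$$R_0(a,b)=K+G(a,b)-H(x_a-x_b)^2\,\mathbf 1[b\in\{0,N+1\}].$$
Its entries lie in $[1,K+1]$. The expectation of the last term under $b\sim q_s$ is $-\frac{2H}m\big((x_a-x_s)^2+1-x_s^2\big)$. Hence for $a\ne s$,
$$D(s,a)\ge\frac{2H}m\cdot\frac4{m^2}-1=7.$$
By (2), $\lambda_E(P,R_0)\ge1/K$.

We have $R_0\le K+G$ entrywise, with equality on $\{1,\dots,N\}^2$. Therefore $v=\max_\nu R_0(\nu,\nu)=K+1-1/c\ge K$. Lemma 3 with $M=0$ gives a three-state instance with
$$\lambda_E=\lambda_B=\lambda=\frac1{K+1-1/c}.$$
This instance has $D_{\min}\ge1$ and $\kappa\le2(K+1)$, so $\lambda\kappa\le3$.

Take $n-1=7N^2(K+1)^2$, which is polynomial in $N$ and exceeds $\kappa$. By Theorem 2, $|k_X-\lambda(n-1)|\le3$ for both $X\in\{E,B\}$. Different values of $c\le N$ give values of $\lambda(n-1)$ that differ by at least $7$. So either threshold determines $c$. ∎
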